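\documentclass[12pt,a4paper,leqno]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\medskip\par\noindent{\bf Proof}\ }{\hfill $\Box$\medskip\par}
\def\pp{{\mathbb P}^1}
\def\cc{{\mathbb C}}
\def\zz{{\mathbb Z}}
\def\cd{{\mathcal D}}
\def\co{{\mathcal O}}
\def\ce{{\mathcal E}}
\def\gl{{\mathrm{GL}}}
\def\Ad{{\mathrm{Ad}}}
\def\irr{{\mathrm{Irr}}}
\def\fg{{\mathfrak g}}
\def\fp{{\mathfrak p}}
\def\fh{{\mathfrak h}}
\def\ft{{\mathfrak t}}
\def\fs{{\mathfrak s}}
\begin{document}
\title{The Riemann-Hilbert problem for Picard-Vessiot extensions and the inverse Galois problem with prescribed Poincar\'e ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
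We prove that every Picard-Vessiot extension of $\cc(z)$ is generated by a linear differential system which has no apparent singularity and whose Poincar\'e rank is minimal at every singular point. No hypothesis of stability, irreducibility or non-ramification is needed. We then determine which linear algebraic groups are differential Galois groups on a punctured compact Riemann surface when the Katz rank at each puncture is bounded in advance. The criterion is numerical, and the theorems of Tretkoff and of Ramis are its two extreme cases. Together these results say, for any group, any finite subset of the sphere and any bounds on the Poincar\'e ranks, whether a system with these data exists. For a connected group the system can be found in every faithful representation. We show that this fails for non-connected groups.
\end{abstract}

Given a linear differential equation with rational coefficients, one would like to replace it by a system whose poles are as few and as mild as possible. What can be achieved depends on how much of the equation is to be kept: its monodromy and Stokes data, the field generated by its solutions, or only its Galois group. The first choice leads to the Riemann-Hilbert problem, which has counterexamples. This article solves the problem for the other two.

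The first counterexamples to the classical Riemann-Hilbert problem are due to A.~Bolibruch, who also proved, as did V.~Kostov, that an irreducible representation is always the monodromy of a fuchsian system (\cite{AB}, \cite{Ko}). I.~Vyugin \cite{Vy} showed that any representation is a direct summand of such a monodromy, with no restriction on the other summand. Bolibruch, Malek and Mitschi \cite{BMM} extended the problem to irregular singularities, where one asks for the minimal Poincar\'e rank at each point. They solved it under two hypotheses: a certain bundle with connection must be stable, and one of the singularities must be unramified. Neither hypothesis can be dropped. For the second this was shown by M.~van der Put and M.-H.~Saito \cite{PSa}. In general one has to allow a larger Poincar\'e rank at one point \cite{GV}.

On the side of Galois theory, C. and M.~Tretkoff \cite{TT} realized any group $G$ with $n-1$ topological generators by a system with $n$ regular singular points, one of which may fail to be fuchsian. If arbitrary irregular singularities are allowed, the answer is given by the differential Abhyankar theorem of J.-P.~Ramis (\cite{Ra}, \cite[Theorem 11.21]{PS}). It says that $G$ occurs on a surface of genus $g$ with $n\ge1$ punctures if and only if $G/L(G)$ has $2g+n-1$ topological generators, where $L(G)$ is the subgroup generated by all tori. It does not say how irregular the singularities have to be. Upper bounds were given by C.~Mitschi and M.~Singer \cite{MS} for connected groups, and simple groups with a singularity of Coxeter type were studied in \cite{FG} and \cite{KS}. The problem of minimizing both the number of singularities and the Poincar\'e rank is the subject of \cite[section 6]{BMM}, where sufficient conditions are obtained.

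In the present paper we prove two theorems. The first one removes both hypotheses of \cite{BMM} by letting the representation of the Galois group vary: {\it every Picard-Vessiot extension of $\cc(z)$ is generated by a system without apparent singularities and with minimal Poincar\'e rank at all points.} To our knowledge this is new even for regular singularities. The main step is a construction of trivial bundles which works at ramified points, where Bolibruch's method does not apply.

The second theorem is {\it a necessary and sufficient condition for a linear algebraic group to be a Galois group with prescribed singular points and prescribed bounds on the Katz ranks.} It holds in any genus and for all groups, connected or not. The condition compares the multiplicities of the irreducible representations in the abelianized unipotent radical with numbers computed from the invariant polynomials of the reductive quotient. On the sphere, the first theorem turns it into a criterion for the existence of a system.

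The plan is the following.

Section 1 fixes notation and recalls the classification results that we use.

In section 2 we solve the Riemann-Hilbert problem for Picard-Vessiot extensions (Theorem \ref{pv}).

In section 3 we state the criterion for Galois groups (Theorem \ref{crit}) and reduce it to a statement about reductive groups, which is proved in section 4.

In section 5 we deduce the minimal ranks in the local and global inverse problems, and we discuss when the representation can be prescribed as well.

\section{Generalized Monodromy Data}

Let $X$ be a compact Riemann surface of genus $g$, let $\cd=\{a_1,\ldots,a_n\}\subset X$ with $n\ge1$, and let $\gamma_i\in\pi_1(X\setminus\cd)$ be an elementary loop around $a_i$. By a {\it module} we mean an algebraic vector bundle with connection $\nabla$ on $X\setminus\cd$. Equivalently, it is a differential module over $\cc(X)$ with no true singularity outside $\cd$.

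If $G$ is the Galois group of a module $M$, each representation $V$ of $G$ is the solution space of a module $M_V$. The functor $V\mapsto M_V$ respects tensor products and matches subrepresentations with submodules. The modules $M$ and $M_V$ have the same Picard-Vessiot extension exactly when $V$ is faithful \cite[chapter 2]{PS}. Algebraic groups are linear and defined over $\cc$, and reductive groups need not be connected. A {\it very general} point of an irreducible variety is a point outside a suitable countable union of proper closed subsets.

\subsection{The formal structure}

Let $t$ be a local parameter at $a_i$, let $\hat M$ be the formal module over $\cc((t))$ defined by $M$, and put $\theta=\nabla_{t\,d/dt}$. The {\it degree} of a Puiseux series in $t$ is the order of its pole. Over some extension $\cc((t^{1/e_0}))$ there is a fundamental solution
\begin{equation}\label{fsol}
\hat Y=\hat F\,t^J e^{Q},\qquad Q=\mathrm{diag}(q_1,\ldots,q_p).
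\end{equation}
The $q_k$ are polynomials in $t^{-1/e_0}$ without constant term. The matrix $J$ is constant, commutes with $Q$, and has eigenvalues with real part in $[0,1/e_0)$. The {\it Katz rank} is the largest of the degrees of the $q_k$, and the {\it irregularity} $\irr_{a_i}(M)$ is their sum (a zero $q_k$ counts for $0$). The {\it true Poincar\'e rank} is the least integer not smaller than the Katz rank. The same $e_0$ serves for all the $M_V$, and their Katz ranks do not exceed that of $M$.

We shall use three consequences of the formal classification (\cite[chapter 3]{PS}, \cite{Mal}).

(F1) The columns of $\hat F$ span a $\cc[[t^{1/e_0}]]$-lattice. Its intersection with $\hat M$ is the {\it canonical lattice} $L(\hat M)$. This lattice is stable under $t^r\theta$ for any integer $r$ not smaller than the Katz rank. The functor $L$ is exact, since morphisms have constant matrices in the bases $\hat F$ and since taking invariants under a finite group is exact.

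(F2) A simple formal module $F$ of rank $e$ can be identified with $\cc((\tau))$, $\tau^e=t$, in such a way that $\theta=t\,d/dt+\phi(\tau)$ and $L(F)=\cc[[\tau]]$. If the Katz rank is at most $r$, then $t^r\phi\in\cc[[\tau]]$.

(F3) The Galois group $H_i\subset G$ of $\hat M$ is a product $H_i'\times U_i$. The identity component of $H_i'$ is a torus. The group $U_i$ is topologically generated by the unipotent part of the formal monodromy, so it is trivial or isomorphic to $\cc$.

\subsection{Stokes data}

An {\it exponential part} in a group $G$ with Lie algebra $\fg$ is a finite sum $Q=\sum X_st^{-s}$, over rational $s>0$, whose coefficients lie in the Lie algebra of a torus of $G$. The smallest such torus is denoted by $T(Q)$. A {\it formal monodromy} for $Q$ is an element $w\in G$ such that
\begin{equation}\label{twist}
\Ad(w)X_s=e^{2\pi i s}X_s\quad\mbox{for all }s.
\end{equation}
Let $\fg=\bigoplus\fg_q$ be the decomposition into eigenspaces of $\mathrm{ad}\,Q$. For $d\in\mathbb R$, let $\fs_d$ be the sum of the $\fg_q$, $q\neq0$, for which $e^q$ has maximal decay along $\arg t=d$. It is a Lie algebra of nilpotent elements, and $\Ad(w^{-1})\fs_d=\fs_{d+2\pi}$. Each $\fg_q$ with $q\ne0$ lies in some $\fs_d$.

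Let $d_1<\ldots<d_N$ be the $d\in[0,2\pi)$ with $\fs_d\ne0$. A {\it local datum} consists of $Q$, $w$ and Stokes elements $S_j\in\exp\fs_{d_j}$. Its {\it monodromy} is $wS_N\cdots S_1$. The theorems of Malgrange and Sibuya and the density theorem of Ramis give the following (see \cite[Theorems 8.10 and 9.11, and the proof of Theorem 11.21]{PS}, and \cite[Theorem 1.7]{PSa}).

(S) {\it Let $G\subset\gl(p,\cc)$ be a closed subgroup. Suppose given a homomorphism $\chi:\pi_1(X\setminus\cd)\to G$ and, for each $i$, a local datum in $G$ with monodromy $\chi(\gamma_i)$. Then there is a module with these data. Its Galois group is topologically generated by the image of $\chi$, the tori $T(Q_i)$, the formal monodromies and the Stokes elements. Conversely, every module has such data in its own Galois group, and the data of $M_V$ are their images in $\gl(V)$.}

Finally, let $H^0(M)$ and $H^1(M)$ be the kernel and the cokernel of $\nabla$ on algebraic sections over $X\setminus\cd$. Deligne's index formula \cite[II.6.21]{De} reads
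\begin{equation}\label{index}
\dim H^1(M_V)=\dim V^G+(2g-2+n)\dim V+\sum_{i=1}^n\irr_{a_i}(M_V).
\end{equation}

\section{The Riemann-Hilbert Problem for Picard-Vessiot Extensions}

\subsection{Statement of the result}

In this section $X=\pp$. We fix integers $r_1,\ldots,r_n\ge0$ and put $R=\sum r_i$ and $D=\sum(r_i+1)a_i$.

\begin{theorem}\label{pv}
Let $M$ be a module on $\pp\setminus\cd$ whose Katz rank at $a_i$ is at most $r_i$ for all $i$. Then there is a system $dy=\omega y$ with the same Picard-Vessiot extension as $M$, such that $\omega$ is holomorphic outside $\cd$ and has Poincar\'e rank at most $r_i$ at each $a_i$.
\end{theorem}

The Katz ranks depend only on the Picard-Vessiot extension. So if the $r_i$ are the true Poincar\'e ranks of $M$, none of them can be lowered. In particular, an extension with regular singularities is always generated by a fuchsian system with the same singular points.

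\begin{definition}
A lattice in the formal module at $a_i$ is {\rm admissible} if it is stable under $t^{r_i}\theta$. An {\rm admissible bundle} is the extension of $M$ to $\pp$ defined by an admissible lattice at each point of $\cd$. The module $M$ is {\rm realizable} if it has a trivial admissible bundle.
\end{definition}

A trivial admissible bundle is the same thing as a system for $M$ with poles bounded by $D$. If $E$ is admissible, so is $E(ka_i)$ for any $k\in\zz$. Hence $M$ is realizable as soon as it has an admissible bundle isomorphic to $\co(c)^p$. In particular, modules of rank one are realizable.

The {\it spread} of $E\cong\co(c_1)\oplus\ldots\oplus\co(c_p)$, $c_1\ge\ldots\ge c_p$, is $c_1-c_p$. We write $\mu$ for the slope of a bundle, and $E\cap M'$ for the subbundle defined by a submodule $M'$. The next lemma is \cite[Lemma 3]{BMM}.

\begin{lemma}\label{spread}
If $E$ is admissible and $\mu(E\cap M')\le\mu(E)$ for all submodules $M'\ne0$, then the spread of $E$ is at most $B=(p-1)\max(0,R+n-2)$.
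\end{lemma}

\begin{proof}
Suppose that $c_j-c_{j+1}>\max(0,R+n-2)$, and let $E'$ be the sum of the first $j$ summands. The $\co$-linear map $E'\to(E/E')\otimes\Omega^1(D)$ induced by $\nabla$ vanishes, because $\Omega^1(D)$ has degree $R+n-2$. So $E'$ comes from a submodule, and $\mu(E')>\mu(E)$.
\end{proof}

\subsection{Construction of trivial bundles}

Theorem \ref{pv} rests on the following result.

\begin{proposition}\label{mult}
Let $M$ be as in Theorem \ref{pv}, of rank $p$. Suppose that at some point $a\in\cd$ there is a morphism $\psi$ from $\hat M$ onto a simple formal module $F$, of rank $e$, which vanishes on no non-zero submodule of $M$. Suppose also that $n\ge2$ or $p>e$. Then the direct sum $M^m$ is realizable for some $m\ge1$.
\end{proposition}

For $n\ge2$ this applies to every irreducible module, however ramified. We begin with a combinatorial lemma.

\begin{lemma}\label{polya}
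Let $\Gamma\subset\zz$ be bounded above and contain all sufficiently negative integers. Then there are integers $s_1,\ldots,s_m\ge0$, $m\ge1$, such that the function
$$f(d)=\#\{j\ :\ d-s_j\notin\Gamma\}$$
is non-decreasing and satisfies $f(d+1)>f(d)$ whenever $0<f(d)<m$.
\end{lemma}

\begin{proof}
We have
$$A(x)=(1-x)\sum_{d\notin\Gamma}x^d=x^{d_0}-x^{d_1}+\ldots+x^{d_{2k}}$$
for some integers $d_0<\ldots<d_{2k}$. Grouping the terms in pairs, from the left if $x\le1$ and from the right if $x\ge1$, shows that $A(x)>0$ for $x>0$. P\'olya's theorem \cite[Theorem 56]{HLP} states that a binary form which is positive on the closed quadrant minus the origin has only positive coefficients after multiplication by a large power of $x+y$. So for large $N$ the Laurent polynomial $(1+x)^NA(x)$ has a positive coefficient in every degree from $d_0$ to $d_{2k}+N$. Define the $s_j$ by $\sum x^{s_j}=(1+x)^N$. The coefficient of $x^d$ in $(1+x)^NA(x)$ is then $f(d)-f(d-1)$, and the lemma follows.
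\end{proof}

\begin{proof}{\bf of Proposition \ref{mult}}\
Let $r$ be the integer $r_i$ attached to $a$, and write $F=\cc((\tau))$ as in (F2). Let $E$ be the bundle defined by the canonical lattices. For $l\ge0$ let $E_l\subset E$ be the sheaf of sections whose image under $\psi$ lies in $\tau^l\cc[[\tau]]$. It is an admissible bundle.

For any submodule $M'\neq0$ the map $\hat M'\to F$ is onto. By (F1) it sends $L(\hat M')=L(\hat M)\cap\hat M'$ onto $\cc[[\tau]]$. Therefore
$$\deg(E_l\cap M')=\deg(E\cap M')-l.$$
The degrees of the subbundles of $E$ are bounded above. Hence $\mu(E_l)-\mu(E_l\cap M')$ tends to $+\infty$ with $l$, uniformly over the proper submodules $M'\ne0$. Lemma \ref{spread} now gives:

$(*)$ {\it For fixed $c\ge0$ and large $l$, every admissible bundle $E'$ with $E_l\subset E'\subset E_l(ca)$ has spread at most $B$.}

{\it Case 1: $r=0$.} Here we follow Bolibruch, and obtain $m=1$. The lattice $L(\hat M)$ has a basis $x_1,\ldots,x_p$ in which $\theta$ is constant and upper triangular, and such that $x_1,\ldots,x_{p-1}$ span $\ker\psi$. The lattice with basis $t^{\lambda_j}x_j$ is admissible whenever $\lambda_1\le\ldots\le\lambda_p$. Take $\lambda_j=-(p-j)pB$ for $j<p$ and $\lambda_p=l$. For large $l$ the resulting bundle has a splitting type with $c_1-c_p\le B$, by $(*)$.

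Suppose that $c_1>c_p$. One of the coordinates on the fibre at $a$, say the $j$-th, is non-zero on the summand $\co(c_1)$. Since $c_1$ is maximal, the other summands can be chosen so that this coordinate vanishes on them. Increasing $\lambda_j$ by one therefore replaces $c_1$ by $c_1-1$ and leaves the other $c_k$ unchanged. After at most $pB$ such steps we reach $\co(c_p)^p$, and the sequence $(\lambda_j)$ is still non-decreasing.

{\it Case 2: $r\ge1$.} We first produce many admissible bundles whose sections have the same pattern of vanishing orders in $F$, up to translation. If $n\ge2$, choose $b\in\cd\setminus\{a\}$ and put $p'=p$. If $n=1$, put $b=a$ and $p'=p-e$. In both cases $p'>0$. For $k\ge0$ and $d\ge-pk$ let
$$E_{k,d}=E_{pk+d}(kb).$$
This bundle has degree $\deg E-d$, and $\psi$ maps its lattice at $a$ onto $\tau^{p'k+d}\cc[[\tau]]$. By $(*)$ the spreads of all the $E_{k,d}$ are bounded. So there is an integer $C$, independent of $k$, such that
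\begin{equation}\label{van}
H^1(\pp,E_{k,d})=0\ \mbox{ for }d\le-C,\qquad H^0(\pp,E_{k,d})=0\ \mbox{ for }d\ge C.
\end{equation}
Let $\Gamma_k$ be the set of $d\ge-pk$ for which $H^0(\pp,E_{k,d})\ne H^0(\pp,E_{k,d+1})$. By (\ref{van}) and the Riemann-Roch theorem, it contains every $d$ with $-pk\le d<-C$, and no $d\ge C$. Hence there is a set $\Gamma$ as in Lemma \ref{polya} such that $\Gamma_k=\Gamma\cap[-pk,\infty)$ for infinitely many $k$.

Let $s_1,\ldots,s_m$ and $f$ be given by the lemma. Among these infinitely many $k$, choose $k_1,\ldots,k_m$ such that $pk_j\ge C+s_j$ and such that the integers $n_j=p'k_j-s_j$ are distinct. For $d\ge-C$ put
$$\ce_d=\bigoplus_{j=1}^mE_{k_j,\,d-s_j}.$$
This is an admissible bundle for $M^m$. Its lattice at $a$ maps onto $\bigoplus_j\tau^{d+n_j}\cc[[\tau]]\subset F^m$.

We now glue the $m$ summands together at $a$. For $x\in\cc^m$ write $[x]_d=(x_j\tau^{d+n_j})_j\in F^m$. Consider the Reed-Solomon codes
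$$\Lambda_d=\{(u(n_1),\ldots,u(n_m))\ :\ u\mbox{ a polynomial of degree}<f(d)\}\subset\cc^m,$$
of dimension $f(d)$, and let $\Lambda\subset F^m$ be the set of series $\sum_{d\ge-C}[x^{(d)}]_d$ with $x^{(d)}\in\Lambda_d$. The $\Lambda_d$ increase with $d$ and equal $\cc^m$ for large $d$. So $\Lambda$ is a $\cc[[\tau]]$-lattice, and in particular it is stable under $t^r\phi$. Moreover
$$t^{r+1}\frac{d}{dt}[x]_d=[x']_{d+er},\qquad x'_j=\frac{d+n_j}{e}\,x_j.$$
If $x\in\Lambda_d$, then $x'\in\Lambda_{d+1}$. This is clear if $f(d)$ is $0$ or $m$, and it follows from $f(d+1)>f(d)$ otherwise. As $er\ge1$, the lattice $\Lambda$ is admissible. Hence the sections of $\ce_{-C}$ whose image in $F^m$ lies in $\Lambda$ form an admissible bundle $\ce$.

The quotient $\ce_{-C}/\ce$ is supported at $a$, and it gives a map
\begin{equation}\label{ev}
H^0(\pp,\ce_{-C})\longrightarrow\ce_{-C}/\ce=\bigoplus_{d\ge-C}\cc^m/\Lambda_d.
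\end{equation}
Filter the source by the $H^0(\pp,\ce_d)$ and the target by the index $d$. Both filtrations are finite, and (\ref{ev}) respects them. Taking leading coefficients identifies the $d$-th graded piece of the source with the space of those $x\in\cc^m$ which vanish at the $f(d)$ indices $j$ such that $d-s_j\notin\Gamma$. This space is a complement to $\Lambda_d$, since a non-zero polynomial of degree less than $f(d)$ cannot have $f(d)$ distinct roots. So (\ref{ev}) is bijective.

By (\ref{van}) we have $H^1(\pp,\ce_{-C})=0$. It follows that $H^0(\pp,\ce)=H^1(\pp,\ce)=0$, that is, $\ce\cong\co(-1)^{pm}$.
\end{proof}

\subsection{Proof of Theorem \ref{pv}}

Let $G$ be the Galois group of $M$. Call a representation $V$ of $G$ {\it good} if $M_V^m$ is realizable for some $m\ge1$, and let $K$ be the intersection of the kernels of all good representations. A direct sum of good representations is good, so $K$ is the kernel of one of them. We have to show that $K$ is trivial.

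{\it Step 1. For each representation $V$ there is an irreducible representation $Y$ such that $Y$ and all composition factors of $V\otimes Y$ are good.}

If $n\ge2$, all irreducible representations are good by Proposition \ref{mult}, and we take $Y$ trivial. Let $n=1$. Then $G$ is connected, by (S). An irreducible representation is good if it has dimension one or, by the proposition, dimension greater than $e_0$. If all irreducible representations have dimension one, take $Y$ trivial again. Otherwise let $\lambda$ be the highest weight of one which does not, and let $Y$ have highest weight $k\lambda$. The highest weights of the composition factors of $V\otimes Y$ differ from $k\lambda$ by weights of $V$. So their dimensions tend to infinity with $k$, as does that of $Y$.

If $V$ is irreducible, then $V\otimes Y$ is semisimple, hence good. So $K$ acts trivially on $V\otimes Y$ and on $Y$, and therefore on $V$.

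{\it Step 2. The group $K$ is contained in $U_i$ for every $i$.}

Let $W$ be an irreducible $H_i$-subrepresentation of a representation of $G$, and let $V$ be the $G$-subrepresentation generated by $W$. If $V=W$, then $V$ is irreducible and $K$ acts trivially on it by Step 1. If $V\ne W$, note that the restriction $V^*\to W^*$ vanishes on no non-zero $G$-subrepresentation. So $V^*$ is good by Proposition \ref{mult}. In both cases $K$ acts trivially on $W$.

By (F3), the $U_i$-invariant vectors in a representation of $G$ form a semisimple representation of $H_i$. So they are all fixed by $K$. By Chevalley's theorem $U_i$ is the stabilizer of a line, and being unipotent it fixes this line pointwise. Hence $K\subset U_i$.

{\it Step 3. The group $K$ is trivial.}

Assume the contrary. Then $K=U_i\cong\cc$ for all $i$. Let $N$ span the Lie algebra of $K$. The group $G$ acts on $\cc N$ by a character, which is trivial on every $H_i$ by (F3). The corresponding module has no singularity on $\pp$, so it is trivial. Thus $K$ is central in $G$.

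There is a representation $V$ on which $N\ne0$ and $N^2=0$, for instance the kernel of $N^2$ in a faithful one. By Step 1 we may assume that all its composition factors are good. Refine $\mathrm{im}\,N\subset\ker N\subset V$ to a composition series, in such a way that $N$ carries the series of $V/\ker N$ onto that of $\mathrm{im}\,N$. The factors of $V/\ker N$ are then paired with those of $\mathrm{im}\,N$, and we identify paired factors by means of $N$. Choose $m$ and, for each factor $W$, a trivial admissible bundle $E_W$ for $M_W^m$, the same for paired factors.

Fix $i$. The group $H_i'$ is reductive and commutes with $N$, so the series has an $H_i'$-invariant splitting compatible with $N$. To get it, first lift the factors of $V/\ker N$ and then use their images under $N$. As a representation of $H_i$, the space $V$ is thus the direct sum of the unpaired factors $W$ and of one summand $W\otimes\cc^2$ for each pair, where $H_i$ acts on $\cc^2$ through $U_i$. At $a_i$, give $W^m$ the lattice of $E_W$, and give $W^m\otimes\cc^2$ the tensor product of this lattice with the canonical lattice of $\cc^2$.

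These lattices are admissible. They define a bundle for $M_V^m$ which has a filtration whose quotients are the trivial bundles $E_W$. Since $H^1(\pp,\co)=0$, this bundle is trivial. So $V$ is good, although $K$ acts non-trivially on it. This contradiction proves the theorem.\hfill$\Box$

\section{The Inverse Problem with Bounded Katz Ranks}

\subsection{Statement of the criterion}

The genus of $X$ is now arbitrary. Let $G$ be a linear algebraic group, $U$ its unipotent radical, and $P=G/U$. We identify $G/G^0$ with $P/P^0$. For an irreducible representation $V$ of $P$, let $m_V$ be its multiplicity in the vector space $U/[U,U]$. Let $\fp$ be the Lie algebra of $P$, and $T$ a maximal torus of $P$, with Lie algebra $\ft$.

Let $c$ be a connected component of $P$. It acts on the polynomial algebra $\cc[\fp]^{P^0}$ by a graded automorphism of finite order. So this algebra has free homogeneous generators $f_1,\ldots,f_l$, of degrees $d_1,\ldots,d_l$, with
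$$f_j(\Ad(w)x)=\epsilon_jf_j(x)\quad\mbox{for }w\in c,$$
where the $\epsilon_j$ are roots of unity.

\begin{definition}
For rational $\kappa\ge0$, let $\nu_j$ be the largest number such that $\nu_j\le d_j\kappa$ and $e^{2\pi i\nu_j}=\epsilon_j$. For a representation $V$ of $P$, write the function $x\mapsto\det(1+x_V)$ on $\fp$ as a polynomial in $f_1,\ldots,f_l$. We denote by $I_\kappa(c,V)$ its degree when $f_j$ is given the weight $\nu_j$.
\end{definition}

Lemma \ref{extr} below shows that $I_\kappa(c,V)$ does not depend on the choice of the $f_j$. One has $I_0(c,V)=0$. For the standard representation of $\gl(p,\cc)$ one finds $I_\kappa=\lfloor p\kappa\rfloor$.

\begin{theorem}\label{crit}
Let $\kappa_1,\ldots,\kappa_n\ge0$ be rational numbers. The group $G$ is isomorphic to the Galois group of a module on $X\setminus\cd$ with Katz rank at most $\kappa_i$ at each $a_i$ if and only if there is a surjection $\varphi:\pi_1(X\setminus\cd)\to G/G^0$ such that the numbers
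$$b(V)=\dim V^P+(2g-2+n)\dim V+\sum_{i=1}^nI_{\kappa_i}(\varphi(\gamma_i),V)$$
satisfy the following conditions for every irreducible representation $V$ of $P$:

(i) $m_V\le b(V)$,

(ii) if $(g,n)=(0,2)$ and $\dim V>1$, then $b(V)>0$.
\end{theorem}

{\bf Remark} Except on the affine line, (i) concerns only the finitely many $V$ with $m_V>0$. On the affine line, section 4.3 shows that the inequalities $b(V)\ge0$ amount to the following: $\kappa_1\ge1$ if $P\ne1$, and $\kappa_1\ge1+1/h$ for the Coxeter number $h$ of each simple factor of $P$. If $\kappa_1$ is large, the only conditions left are those on representations of $G/G^0$, and this is Ramis's theorem. If all $\kappa_i$ vanish, the conditions say that $G$ has $2g+n-1$ topological generators.

\subsection{The unipotent radical}

Let $\Pi$ be the tannakian group of the category of modules with Katz rank at most $\kappa_i$ at each $a_i$. The groups we are looking for are the algebraic quotients of $\Pi$. The next lemma is a cohomological form of Kovacic's reduction (\cite{Kov}, \cite{MS}; compare \cite{LM}).

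\begin{lemma}\label{unip}
A surjection $\Pi\to P$ lifts to a surjection $\Pi\to G$ if and only if $m_V\le\dim H^1(M_V)$ for all irreducible representations $V$ of $P$.
\end{lemma}

\begin{proof}
Our category is closed under extensions. So $H^1(\Pi,V)=H^1(M_V)$ for any representation $V$ of $\Pi$, and this functor is right exact. Any class in $H^2(\Pi,V)$ vanishes in some finite-dimensional $V'\supset V$, because $V$ embeds in an injective rational representation, which is a union of finite-dimensional ones. The class then comes from $H^1(\Pi,V'/V)$, and it is zero by right exactness. Thus $H^2(\Pi,V)=0$.

Climbing the lower central series of $U$, we see that every homomorphism $\Pi\to G/[U,U]$ lifts to $G$. If it is surjective, so is the lift, since a closed subgroup of $U$ which maps onto $U/[U,U]$ equals $U$. By the Levi decomposition we may therefore assume that $G=(\bigoplus V^{m_V})\rtimes P$.

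A lift of $\Pi\to P$ now consists of $m_V$ cocycles with values in $V$, for each $V$. It fails to be surjective if and only if its image in some quotient $V\rtimes P$ of $G$ is a complement to $V$. All such complements are conjugate to $P$. So the lift is surjective if and only if, for each $V$, the $m_V$ classes in $H^1(\Pi,V)$ are linearly independent.
\end{proof}

\subsection{Extremal exponential parts}

In view of (\ref{index}), we must make the irregularities of all the $M_V$ as large as possible at the same time. We say that an exponential part $Q$ in $P$ has {\it type} $(c,\kappa)$ if its degree is at most $\kappa$ and if it has a formal monodromy in $c$. Let $\irr_Q(V)$ be the sum of the degrees of the non-zero eigenvalues of $Q$ on $V$. It equals $\deg\det(1+Q_V)$.

\begin{lemma}\label{extr}
(a) If $Q$ has type $(c,\kappa)$, then $\irr_Q(V)\le I_\kappa(c,V)$ for all $V$.

(b) There is a $Q$ of type $(c,\kappa)$ for which equality holds for all $V$. We call it {\rm extremal}.

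(c) If $\kappa\ge1$ and $Q$ is extremal, then $T(Q)$ is a maximal torus.

(d) If $r$ is an integer, then $I_r(P^0,V)=r(\dim V-\dim V^T)$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the automorphism $t^{-s}\mapsto e^{2\pi is}t^{-s}$ of the field $\mathcal K$ of Puiseux series. Condition (\ref{twist}) says that $\sigma Q=\Ad(w)Q$.

(a) We have $\sigma f_j(Q)=\epsilon_jf_j(Q)$ and $\deg f_j(Q)\le d_j\kappa$. Hence $\deg f_j(Q)\le\nu_j$, and (a) follows.

(b) The map $(f_1,\ldots,f_l):\ft\to\cc^l$ is the quotient by the Weyl group, and $\mathcal K$ is algebraically closed. So for any $\beta\in\cc^l$ there is $\xi\in\ft\otimes\mathcal K$ with $f_j(\xi)=\beta_jt^{-\nu_j}$ for all $j$. The invariants of $t^\kappa\xi$ have no pole and the quotient map is finite, so $\deg\xi\le\kappa$.

Let $w_0\in c$ normalize $T$. Then $\sigma\xi$ and $\Ad(w_0)\xi$ have the same invariants, so $\sigma\xi=\Ad(w)\xi$ for some $w\in c$. Hence the polar part $Q$ of $\xi$ has type $(c,\kappa)$. There are countably many representations $V$. So for very general $\beta$ the part of highest weight of $\det(1+x_V)$ is non-zero at $\beta$, for every $V$. Then
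$$I_\kappa(c,V)=\deg\det(1+\xi_V)\le\irr_Q(V).$$

(c) We may assume that $T\supset T(Q)$. After multiplying the formal monodromy $w$ by an element of the centralizer of $T(Q)$ in $P^0$, we may also assume that $w$ normalizes $T$. It then acts on $\ft$ with finite order. If $T(Q)\ne T$, some non-zero character $\alpha$ of $T$ vanishes on $Q$. Choose $s\in(0,1]$ and $x\in\ft$ with $\Ad(w)x=e^{2\pi is}x$ and $\alpha(x)\ne0$. Let $V$ have $\alpha$ among its weights. For general $\varepsilon$, the sum $Q+\varepsilon xt^{-s}$ has type $(c,\kappa)$ and has a larger irregularity than $Q$ on $V$. This contradicts (a).

(d) The right-hand side is clearly an upper bound for $\irr_Q(V)$. It is attained by $xt^{-r}$ for general $x\in\ft$.
\end{proof}

It remains to realize extremal exponential parts globally.

\begin{proposition}\label{red}
Let $P$ be reductive, let $\varphi:\pi_1(X\setminus\cd)\to P/P^0$ be onto, and put $c_i=\varphi(\gamma_i)$. Suppose that $b(V)\ge0$ for all irreducible $V$ and that (ii) holds. Then there is a module with Galois group $P$ whose exponential part at each $a_i$ is extremal of type $(c_i,\kappa_i)$.
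\end{proposition}

This is proved in the next section. Let us deduce the theorem from it.

\begin{proof}{\bf of Theorem \ref{crit}}\
Suppose that $G$ is a quotient of $\Pi$. Then so is $P$. Exponential tori and Stokes elements lie in $P^0$. So by (S) the monodromy induces a surjection $\varphi$ onto $P/P^0$, and the exponential part at $a_i$ has type $(\varphi(\gamma_i),\kappa_i)$. Lemma \ref{unip}, formula (\ref{index}) and Lemma \ref{extr}(a) give $m_V\le\dim H^1(M_V)\le b(V)$. If $(g,n)=(0,2)$ and $b(V)=0$, then $M_V$ has regular singularities and cyclic monodromy. Being irreducible, it has rank one.

Conversely, suppose that (i) and (ii) hold. Proposition \ref{red} gives a surjection $\Pi\to P$ for which $\dim H^1(M_V)=b(V)$ for all irreducible $V$. It lifts to a surjection onto $G$ by Lemma \ref{unip}.
\end{proof}

\section{Reductive Groups}

In this section we prove Proposition \ref{red}. Call a closed subgroup of $P$ {\it special} if it is reductive or if it is the normalizer of a parabolic subgroup of $P^0$. Reductive subgroups form countably many conjugacy classes \cite{Mar}, hence so do special subgroups. A non-reductive subgroup normalizes a proper parabolic subgroup \cite{BT}. So every proper closed subgroup of $P$ lies in a proper special one.

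Let $Q$ be an exponential part with a formal monodromy $w_0\in c$. The centralizer $Z$ of $T(Q)$ in $P^0$ is connected. The irreducible variety
$$\mathcal A(Q)=w_0Z\times\prod_j\exp\fs_{d_j}$$
parametrizes local data with exponential part $Q$, and $P^0\times\mathcal A(Q)$ parametrizes their conjugates.

\begin{lemma}\label{dom}
The monodromy map $P^0\times\mathcal A(Q)\to c$, $(x,w,S)\mapsto xwS_N\cdots S_1x^{-1}$, is dominant.
\end{lemma}

\begin{proof}
The image of its differential at $(1,w_0,1)$, translated to $\fp$, is
$$(\Ad(w_0^{-1})-1)\fp+\mathrm{Lie}\,Z+\sum_{0\le d<2\pi}\fs_d.$$
The spaces $\fs_d$ and $\fs_{d+2\pi}$ are congruent modulo the first term. So the image contains every $\fs_d$, hence every $\fp_q$ with $q\ne0$. It also contains $\fp_0=\mathrm{Lie}\,Z$.
\end{proof}

For each $i$ choose an extremal $Q_i$ of type $(c_i,\kappa_i)$, and let $\Omega_i\subset c_i$ be the image of its monodromy map. This set contains a dense open subset of $c_i$. It is stable under multiplication by the connected centre $Z(P)^0$.

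\subsection{The case $2g-2+n>0$}

The fundamental group is free of rank $k=2g+n-1\ge2$. The lifts $\chi$ of $\varphi$ to $P$ form an irreducible variety $\mathcal R$ of dimension $k\dim P$. Let $H$ be a proper special subgroup. If a conjugate of $H$ contains the image of some $\chi\in\mathcal R$, then $\dim H<\dim P$, since $\varphi$ is onto. All such $\chi$ form a constructible set of dimension at most
$$\dim P-\dim H+k\dim H<k\dim P.$$
So a very general $\chi$ has dense image. (For the lifting of generators in arbitrary algebraic groups, see \cite{BW}.)

We claim that $\chi(\gamma_i)\in\Omega_i$ for general $\chi$. If $n\ge2$ this is clear, as $\gamma_i$ belongs to a free basis. If $n=1$, then $\gamma_1^{-1}$ is the product of the commutators of the standard generators. The cokernel of the differential of $\chi\mapsto\chi(\gamma_1)$ is then the space of coinvariants of the image of $\chi$ in $\fp$ \cite[3.7]{Go}. When $\chi$ has dense image, $\fp^P=\mathrm{Lie}\,Z(P)$ maps onto this space. So the map $(z,\chi)\mapsto z\chi(\gamma_1)$ from $Z(P)^0\times\mathcal R$ to $c_1$ is dominant. The claim follows from the invariance of $\Omega_1$.

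A very general $\chi$ can thus be completed by local data whose exponential parts are conjugate to the $Q_i$. Now (S) gives the required module.

\subsection{The sphere with two punctures}

Here $c_1=c_2^{-1}$ generates $P/P^0$. Let $P_i$ be the connected subgroup generated by $T(Q_i)$ and the sets $\exp\fp_q$, where $q$ runs over the non-zero eigenvalues of $\mathrm{ad}\,Q_i$. It is normalized by the centralizer $Z$ of $T(Q_i)$, hence by $P^0$, and also by the formal monodromy. So $P_i$ is normal in $P$.

If an irreducible representation $V\neq\cc$ is trivial on $P_1P_2$, then $b(V)=0$, since the $Q_i$ are extremal. By (ii) it has dimension one. So $P/P_1P_2$ is diagonalizable. No non-trivial character of this group is identically $1$ on $c_1$. Hence a very general element of $c_1$ generates $P/P_1P_2$ topologically.

We claim that a very general point of $\mathcal A(Q_i)$ has the following property:

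$(**)$ {\it Any special subgroup $H$ containing $T(Q_i)$, $w$ and the $S_j$ contains $P_i$.}

First, the special subgroups containing $T(Q_i)$ form countably many classes under conjugation by $Z$. Indeed, for a given $H$, the orbits of $Z$ in the fixed locus of $T(Q_i)$ on $P/H$ are open, as one sees on tangent spaces. So they are finite in number.

Now fix such an $H$, with Lie algebra $\fh$. The points of $\mathcal A(Q_i)$ with all their components in $H$ form a set of dimension at most $\dim(Z\cap H)+\sum_j\dim(\fh\cap\fs_{d_j})$, which is stable under conjugation by $Z\cap H$. The union of its conjugates under $Z$ has dimension at most $\dim Z+\sum_j\dim(\fh\cap\fs_{d_j})$. This is less than $\dim\mathcal A(Q_i)$ unless $\fh$ contains all the $\fs_{d_j}$. In the latter case, if $H$ contains $w$, then $\fh$ contains every $\fs_d$, and $H\supset P_i$. This proves the claim.

Let $x\in c_1$ be very general. By Lemma \ref{dom}, the elements $x$ and $x^{-1}$ are the monodromies of conjugates of local data with property $(**)$, at $a_1$ and $a_2$ respectively. Consider the module given by (S). A special subgroup containing its Galois group contains $P_1$, $P_2$ and $x$, so it equals $P$. Hence the Galois group is $P$.

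\subsection{The affine line}

Here $P$ is connected, and we may assume that $P\ne1$. Put $a_1=\infty$, $t=1/z$, $\kappa=\kappa_1$, and write $I_\kappa(V)$ for $I_\kappa(P,V)$. Choose the $f_j$ according to the decomposition of $\fp$ into its centre and its simple ideals.

The hypothesis is that $I_\kappa(V)\ge\dim V$ for all non-trivial irreducible $V$. Since $I_\kappa(V)\le\kappa\dim V$, we get $\kappa\ge1$. Let $\mathfrak a$ be a simple ideal, with Coxeter number $h$. If $\kappa<1+1/h$, then $\nu_j=d_j$ for the invariants of $\mathfrak a$, so that $I_\kappa(\mathfrak a)=I_1(\mathfrak a)<\dim\mathfrak a$. Hence $\kappa\ge1+1/h$. We shall use only these inequalities on $\kappa$.

Kostant \cite{Kos} constructed a polynomial map $\mathsf k:\cc^l\to\fp$ and a cocharacter $\rho$ such that
$$f_j(\mathsf k(u))=u_j,\qquad \mathsf k(x^{2d_1}u_1,\ldots,x^{2d_l}u_l)=x^2\Ad(\rho(x))\,\mathsf k(u).$$
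The map $\mathsf k$ is compatible with the decomposition of $\fp$. Consider the family of systems
\begin{equation}\label{fam}
\frac{dy}{dz}=\lambda\,\mathsf k(u_1(z),\ldots,u_l(z))\,y,
\end{equation}
where $\lambda\in\cc$ and $u_j$ is a polynomial of degree at most $\nu_j-d_j=\lfloor d_j(\kappa-1)\rfloor$. The gauge transformation $\rho(z^{(\kappa-1)/2})$ shows that the Katz rank is at most $\kappa$. The Galois group $H$ is a subgroup of $P$, and it is connected by (S).

{\it A very general system (\ref{fam}) has an extremal exponential part.} We measure the irregularity by iterating the derivation, as in \cite{GL}. Fix $V$, and let $A$ be the image of $z\,\mathsf k(u(z))$ in $\mathrm{End}\,V$. The solutions satisfy $(z\,d/dz)^Ny=A_Ny$, where $A_N$ is a polynomial in $\lambda$ whose term of degree $N$ is $\lambda^NA^N$.

For general $u$ we have $\deg\det(1+A)=I_\kappa(V)$. So some exterior power of $A$ has an eigenvalue of degree at least $I_\kappa(V)$, and $A^N$ has a minor of degree at least $NI_\kappa(V)$. The same then holds for $A_N$ on a non-empty Zariski open set of parameters $(\lambda,u)$. At a very general point it holds for all $V$ and $N$.

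On the other hand, in the notation of (\ref{fsol}),
$$A_N\hat F=\bigl((z\,d/dz)^N\hat Y\bigr)(t^Je^Q)^{-1}.$$
By the Leibniz rule, the $k$-th column of this matrix has degree at most $N\max(0,\deg q_k)+O(1)$. So all minors of $A_N$ have degree at most $N\,\irr_Q(V)+O(1)$. Letting $N$ tend to infinity gives $\irr_Q(V)\ge I_\kappa(V)$.

{\it A very general system (\ref{fam}) has Galois group $P$.} By Lemma \ref{extr}(c), the group $H$ contains a maximal torus $T=T(Q)$. It is therefore enough to show that $H$ maps onto each simple quotient of $P$, and we may assume that $P$ is simple. It then has $lh$ roots.

Suppose first that $\kappa=1+1/h$. The elements of the Weyl group which have a regular eigenvector with eigenvalue $e^{2\pi i/h}$ are the Coxeter elements, and they fix no non-zero vector of $\ft$ \cite{Sp}. If $x$ is such an eigenvector, the exponential part $xt^{-\kappa}$ shows that $I_\kappa(\fp)\ge\kappa lh$. So the coefficient $X_\kappa$ of our extremal $Q$ is regular, and the formal monodromy acts on $\ft$ as a Coxeter element. It follows that $\fh^H=0$. If $H$ has $k$ roots, formula (\ref{index}) applied to $\fh$ gives
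$$0\le-(l+k)+(1+1/h)\,k.$$
Thus $k\ge lh$ and $H=P$. (The Galois groups of all connections of this slope are determined in \cite{KS}.)

For larger $\kappa$ the family contains the previous one, so it has a member with Galois group $P$. By Chevalley's theorem, a proper closed subgroup of $P$ stabilizes a line in some non-trivial irreducible representation $V$. For the Galois group, this means that there is a non-zero $v\in V[z]$ with
$$\bigl(v'-\lambda\,\mathsf k(u(z))v\bigr)\wedge v=0.$$
For fixed $V$ and a fixed bound on $\deg v$, this is a closed condition on $(\lambda,u)$, since $v$ varies in a projective space. The condition fails for one member of the family. So all these conditions fail for a very general member. This ends the proof of Proposition \ref{red}.\hfill$\Box$

\section{Number of Singularities and Poincar\'e Ranks}

\subsection{The local inverse problem}

By (S), a system over $\cc(\{t\})$ extends to a module on $\pp\setminus\{0,\infty\}$ which is regular singular at $\infty$, and such a module has the same Galois group as its germ at $0$. Theorem \ref{crit} therefore determines the minimal Katz rank in the local inverse problem.

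\begin{corollary}\label{local}
A group $G$ is the Galois group over $\cc(\{t\})$ of a system of Katz rank at most $\kappa$ if and only if $G/G^0$ has a generator $c$ such that, for every irreducible representation $V$ of $P$,
$$m_V\le\dim V^P+I_\kappa(c,V),\qquad\mbox{and}\qquad I_\kappa(c,V)>0\ \mbox{ if }\dim V>1.$$
\end{corollary}

For example, the minimal Katz rank of $(\cc^p)^m\rtimes\gl(p,\cc)$, $m\ge1$, is $m/p$.

{\bf Remark} The number $\rho_{\mathcal L}$ of \cite[section 6.2.2]{BMM} is defined by means of the dimensions of the root spaces of $\fg$, and it is not always the minimum. Let $U$ be the free unipotent group of class four on two generators, and let $\cc^*$ act on both generators with weight one. The group $U\rtimes\cc^*$ has a root space of dimension $3$, while Corollary \ref{local} realizes it with Katz rank $2$.

\subsection{The global inverse problem}

We return to $X=\pp$, with $r_i$, $R$ and $D$ as in section 2. Theorems \ref{pv} and \ref{crit} together give the following.

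\begin{corollary}\label{global}
A group $G$ is isomorphic to the Galois group over $\cc(z)$ of a system which is holomorphic outside $\cd$ and has Poincar\'e rank at most $r_i$ at each $a_i$ if and only if the conditions of Theorem \ref{crit} hold with $\kappa_i=r_i$.

In particular, $G$ is the Galois group of a fuchsian system with poles in $\cd$ if and only if it is topologically generated by $n-1$ elements.
\end{corollary}

As in \cite{BMM}, let $\overline s(G)$ be the least $n\ge2$ such that $G/L(G)$ is topologically generated by $n-1$ elements. For $n\ge\overline s(G)$, Ramis's theorem realizes $G$ with a single irregular point. So there is a least integer $r$ for which the conditions of Theorem \ref{crit} hold with the bounds $(r,0,\ldots,0)$.

\begin{corollary}
Let $G$ be any linear algebraic group and let $n\ge\overline s(G)$. Then $G$ is the Galois group of a system with poles in $\cd$ which is fuchsian at $a_2,\ldots,a_n$ and has Poincar\'e rank $r$ at $a_1$. No smaller rank at $a_1$ is possible, even if the other points are only required to be regular singular.
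\end{corollary}

In the same way, Theorem \ref{pv} removes the stability hypothesis from \cite[Theorems 5 and 6]{BMM}, provided that the representation of $G$ may be changed.

\subsection{The choice of the representation}

For connected groups the criterion depends only on $n$ and $R$, and the representation can be prescribed. This gives the sharp form, over $\cc$, of the bounds of \cite{MS}.

\begin{theorem}\label{conn}
Let $G$ be connected. The following are equivalent.

(a) $G$ is the Galois group of a module on $\pp\setminus\cd$ with Katz ranks at most $r_i$.

(b) One has $n+R\ge2$ if $P\ne1$, and $n+R\ge3$ if $P$ is not commutative. Moreover, for each $V$ with $m_V>0$,
$$m_V\le\dim V^P+(n-2)\dim V+R\,(\dim V-\dim V^T).$$

(c) There is a form $\omega\in\fg\otimes H^0(\pp,\Omega^1(D))$ such that $dy=\omega y$ has Galois group $G$ in every faithful representation of $G$.
\end{theorem}

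\begin{proof}
Clearly (c) implies (a). Theorem \ref{crit}, Lemma \ref{extr}(d) and the beginning of section 4.3 show that (a) implies (b). Assume (b), and write $G=U\rtimes P$.

The space $H^0(\pp,\Omega^1(D))$ has dimension $n+R-1$, and a semisimple Lie algebra is generated by two elements. So a very general $\omega_0\in\fp\otimes H^0(\pp,\Omega^1(D))$ has two properties. Its coefficients generate a Lie algebra containing $[\fp,\fp]$. Its leading coefficient at each $a_i$ is conjugate to an element of $\ft$ on which no non-zero character of $T$ vanishes. Multiply $\omega_0$ by a constant so that no finite sum of residues of its eigenvalues, in any representations and at any points of $\cd$, is a non-zero integer.

At each $a_i$, a gauge transformation in $P(\cc[[t]])$ now brings $dy=\omega_0y$ to a $\ft$-valued form, whose eigenvalues have the same polar parts as those of $\omega_0$. The Galois group $H\subset P$ contains a maximal torus. If $r_1\geq1$ this is the exponential torus, and if $r_1=0$ it is generated by the local monodromy.

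Suppose that $H$ stabilizes a line in an irreducible representation $V$. The corresponding line subbundle of $V\otimes\co$ has a degree which is a sum of residues of eigenvalues, hence is zero. So the subbundle is constant and is stable under the coefficients of $\omega_0$. This forces $\dim V=1$. By Chevalley's theorem $H$ contains $[P,P]$, and thus $H=P$.

Next we show that $V\otimes H^0(\pp,\Omega^1(D))$ maps onto $H^1(M_V)$. Let $\eta$ be a $V$-valued form with poles in $\cd$. At $a_i$ the connection is a direct sum of operators $d-\phi$. In each of them either $\phi=0$, or $\phi$ has a pole of order $r_i+1\ge2$, or $\phi$ has a simple pole with non-integral residue. In each case a pole of order greater than $r_i+1$ can be removed term by term. So there is a formal vector $v_i$ such that $\eta-\nabla v_i$ has a pole of order at most $r_i+1$. Let $v$ be a rational vector with poles in $\cd$ and with the same polar parts as the $v_i$. Then the poles of $\eta-\nabla v$ are bounded by $D$.

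By (\ref{index}), $\dim H^1(M_V)$ is the right-hand side of the inequality in (b). So we can choose $\omega_1\in\mathrm{Lie}\,U\otimes H^0(\pp,\Omega^1(D))$ such that, for each $V$, its $m_V$ components in $U/[U,U]$ are linearly independent in $H^1(M_V)$. By the proof of Lemma \ref{unip}, the form $\omega=\omega_0+\omega_1$ has Galois group $G$.
\end{proof}

The counterexamples to the Riemann-Hilbert problem show that the change of representation in Theorem \ref{pv} is necessary. We finish by showing that it is also necessary in Corollary \ref{global}, although the monodromy can be chosen freely there.

\begin{proposition}
There is a solvable group $G\subset\gl(288,\cc)$, topologically generated by two elements, which is not conjugate to the Galois group of any fuchsian system of rank $288$ with three singular points.
\end{proposition}

\begin{proof}
Let $\Phi=\mathbb F_3^2$, let $A$ be its dual space, and put $\zeta=e^{2\pi i/3}$. For $\lambda\in\Phi\setminus\{0\}$, let $V_\lambda$ be the space with basis $v_x$, $x\in A$, on which $f\in\Phi$ acts by $fv_x=\zeta^{x(f)}v_x$. Call $x(\lambda)\in\{0,1,2\}$ the {\it level} of $x$. For $\alpha\in A\setminus\{0\}$, put $N_\alpha v_x=v_{x+\alpha}$ if $\alpha(\lambda)=1$ and $x(\lambda)\ne2$, and $N_\alpha v_x=0$ otherwise. The $N_\alpha$ commute, so $V_\lambda$ is a representation of $G_1=(\bigoplus_\alpha\cc N_\alpha)\rtimes\Phi$.

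For a large prime $q$, choose $32$ characters $\psi$ of $\mathbb F_q^2$ such that the differences of distinct pairs are never proportional. Assign four of them to each $\lambda$. The sum of the $32$ spaces $V_\lambda\otimes\psi$ is a faithful representation of $G=G_1\times\mathbb F_q^2$. The group $G/G^0$ has two generators and all $m_V$ are at most $1$. So $G$ has two topological generators, by Theorem \ref{crit}.

Suppose that a fuchsian system as in the statement exists. Its monodromy matrices $g_1,g_2,g_3$ have product $1$ and generate $G$ topologically. So their images $f_i\in\Phi$ span three different lines, and their images in $\mathbb F_q^2$ are non-zero. For each $i$, at most two of the $32$ summands share an eigenvalue of $g_i$ with another summand. There are eight summands with $\lambda$ on the fourth line of $\Phi$, so one of them shares no eigenvalue of any $g_i$ with the others. A fuchsian lattice splits according to the eigenvalues of the monodromy. Hence this summand defines a direct factor of the trivial bundle. After a twist of rank one, $V_\lambda$ is realized on a trivial bundle $E$.

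Define $\alpha_i\in A$ by $\alpha_i(f_i)=0$ and $\alpha_i(\lambda)=1$. The unipotent part of $g_i$ acts on $V_\lambda$ as $\exp(c_iN_{\alpha_i})$ for some $c_i\in\cc$. If $c_i$ were zero, $g_i$ would be trivial in the quotient $\cc N_{\alpha_i}\rtimes(\Phi/\langle f_i\rangle)$ of $G$, and this non-commutative group would have one topological generator. So $c_i\neq0$. Thus $g_i$ has three Jordan blocks, with distinct eigenvalues, and each of them runs through the three levels.

The levels filter $E$, level $2$ being a subbundle. Each graded piece splits, according to the eigenvalues of the $g_i$, into line bundles $E_x$. If $\beta_i(x)$ is the exponent of $E_x$ at $a_i$, then $\deg E_x=\sum_i\beta_i(x)$. As in Bolibruch's counterexamples \cite{AB}, the exponents are monotone along a Jordan block:
$$\beta_i(x+\alpha_i)\ge\beta_i(x)\quad\mbox{if }x(\lambda)\ne2.$$
So the degrees of the three levels satisfy $\delta_0\le\delta_1\le\delta_2$. Since $E$ is trivial, $\delta_0+\delta_1+\delta_2=0$ and $\delta_2\le0$. Hence all these inequalities are equalities, and $\beta_i(x)$ depends only on $x(f_i)$. We write it as $\beta_i(x(f_i))$.

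A subbundle of degree zero of a trivial bundle on $\pp$ is trivial, and so is the quotient. So the three graded pieces are trivial, and every $E_x$ has degree zero. This means that
$$\beta_1(u)+\beta_2(v)+\beta_3(-u-v)=0\quad\mbox{for all }u,v\in\mathbb F_3.$$
Summing over $v$ shows that $\beta_1(u)$ does not depend on $u$. This is impossible, since $\exp(2\pi i\beta_1(u))=\zeta^u$.
\end{proof}

\end{document}
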